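\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\one}{\mathbf{1}}
\title{Relational Quantum Mechanics Cannot Have Both Cross-Perspective Links and Intrinsic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Kastner has argued that cross-perspective links do not make Relational Quantum Mechanics coherent. Her counterexample can be resisted by denying Wigner's friend the use of a collapsed state. A counterexample is given here that is not open to this reply. It links only undisturbed records, and it applies the Born rule only to an observer's own readings. A friend's results on half of a Bell pair are shown to encode, in every run, the basis in which the other half was measured, although no quantum state in her laboratory depends on that basis. This contradicts the postulate that relations are intrinsic. The extent to which linked facts must reveal the quantum state is then determined exactly, for any finite family of states and any number of measurement stages. Two pure states with overlap $c$ are told apart with certainty in $2\lceil(1+c)/(1-c)\rceil-1$ stages and no fewer. Consequences for the regress of superobservers and for the status of the quantum state are drawn.

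\bigskip
1. Introduction and Background\medskip

Adlam and Rovelli (2022) amend Relational Quantum Mechanics (RQM) by adding \emph{cross-perspective links}: whoever reads an observer's intact record obtains the result that observer obtained. Events thereby become absolute, while quantum states are meant to stay relative. They retain the postulate that relations are \emph{intrinsic}, so that the relation between two systems is ``independent of anything that happens outside these systems' perspectives.'' Following Kastner (2024), I call this theory RQM22.

Kastner's main objection to RQM22 is an experiment of the kind studied by Deutsch (1985) and Baumann and Brukner (2019). Wigner measures his friend and her system in a Bell basis and signals the outcome to her. He gives that outcome probability $1$, while she, using her collapsed state, gives it $1/2$. Over many runs she learns that she was wrong. Kastner adds that Wigner may be in the same position relative to a further observer, and so on without end.

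The defender of RQM22 has answers. The friend's prediction rests on a record that Wigner's measurement disturbs. It also rests on a state assigned to part of herself, which Adlam (2026) forbids. The arguments of Lawrence, Markiewicz and \.Zukowski (2023) and of Markiewicz and \.Zukowski (2023) use constraints on readings that are not all carried out, and the first has been contested by Cavalcanti, Di Biagio and Rovelli (2023). The Local Friendliness theorem (Bong et al.\ 2020), including its possibilistic form (Haddara and Cavalcanti 2023), requires earlier facts to be independent of a later choice between reading and undoing a measurement. A retrocausal theory can deny this. Finally, Mordarski and Akhalwaya (2026) give criteria for when a record may be relied on, and show that the propositions so licensed are consistent within a recipient's state.

A stronger counterexample should therefore use only undisturbed records, only readings that actually occur, and no choice between reading and undoing. I give one below, and show that it makes the postulates of RQM22 contradict each other.

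The closest earlier results concern the friend's memory at two times. Allard Gu\'erin et al.\ (2021) proved that its joint distribution cannot in general be linear in the initial state. Baumann and Brukner (2024) found that the probability of a memory flip depends on a distant setting, and built a statistical protocol on many copies from this. Walleghem and Catani (2025) obtained a related no-go theorem from a noncontextuality premise. Here the dependence is shown to be total. With a single Bell pair, and in every model of the facts, the possible sequences of results for two settings have no member in common. I also find the exact amount of dependence on the state that a given number of stages can force.

Several ingredients are borrowed. Overlapping measurements that are undone in turn appear in Walleghem et al.\ (2023). The logical pattern of Section 2b is that of the ``true implies false'' gadgets of Kochen and Specker (1967) and Clifton (1993), which can be nested to reach any overlap below $1$ (Cabello and Garc\'ia-Alcaine 1995; Ramanathan et al.\ 2020). Those gadgets assume noncontextual values for unperformed measurements, whereas here every measurement is performed. That a history of hidden variables can carry more information than any measurement yields was shown by Valentini (2002) for pilot-wave theory and by Aaronson (2005) for a class of Markovian dynamics. No dynamical law for the facts is assumed below.

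\bigskip
2. Critique\medskip

All systems are finite-dimensional. A memory \emph{cell} has a pointer basis labelled by integers modulo some $n$, with $|0\rangle$ the blank state. To measure projectors $\{P_x\}$ into a cell is to apply the unitary $\sum_x P_x\otimes(\text{add }x)$. To \emph{read} a cell is to measure its pointer into another cell. I use four premises.

\medskip
{\small
\noindent\emph{Facts.} Each measurement has one result, and the results of a run have a joint probability distribution.\smallskip

\noindent\emph{Links.} If a result is stored in a cell, and the cell takes part in no interaction except being read, then everyone who reads it obtains that result.\smallskip

\noindent\emph{Born.} Suppose an observer has done nothing but read cells, and nobody has yet interfered with her own cells. Then her readings are jointly distributed by the Born rule for the unitarily evolved state of the cells she reads.\smallskip

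\noindent\emph{Intrinsic.} Let two experiments differ only in the basis in which Bob measures a qubit outside Alice's laboratory. Suppose that, after the preparation, Alice and her system undergo the same interactions in both. Suppose also that the degrees of freedom entering those interactions have the same joint reduced state in both at every time. Then some sequence of Alice's results has positive probability in both.\par}
\medskip

\emph{Facts} expresses the absoluteness of events. \emph{Links} is the new postulate of RQM22, restricted to the case in which its proviso about destroyed information is most clearly met. \emph{Born} is the rule that Wigner himself uses, and it involves neither collapse nor self-description. \emph{Intrinsic} is my formalization of the postulate quoted above, in which the relation between Alice and her system includes the results she obtains on it. It asks for much less than independence: the two experiments need share only one possible history.

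\begin{theorem}\label{nogo}
Assume Facts, Links and Born, and fix any finite set of distinct qubit bases for Bob. There is an experiment of the kind described in Intrinsic, using one Bell pair, in which a fixed function of Alice's results equals Bob's basis with probability one. For the $Z$ and $X$ bases, $44$ stages of measurement suffice. Hence the four premises are inconsistent.
\end{theorem}

The argument and its consequences fall into four points:

\medskip
\noindent Point 1: Links tie together a chain of incompatible measurements\newline
Point 2: The linked facts reveal the state in every run\newline
Point 3: The amount they must reveal can be computed exactly\newline
Point 4: In a regress of observers, at most one pure state survives
\medskip

After establishing these I consider replies.\medskip

{\it 2a. Point 1: Links tie together a chain of incompatible measurements}\medskip

A \emph{relay} of length $T$ on a Hilbert space $\mathcal H$ is a sequence of POVMs $\{E^t_x\}_{x\in\Omega_t}$, $1\le t\le T$, with surjective maps $\inn:\Omega_t\to\Sigma_{t-1}$ and $\out:\Omega_t\to\Sigma_t$. The sets $\Sigma_0$ and $\Sigma_T$ have one element each, and for $1\le t<T$ and $b\in\Sigma_t$,
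\begin{equation}\label{link}
\sum_{x\in\Omega_t:\ \out x=b}E^t_x\;=\sum_{y\in\Omega_{t+1}:\ \inn y=b}E^{t+1}_y\;=:\;F^t_b .
\end{equation}
Thus consecutive stages share a coarse-grained variable. I put $F^0=F^T=\one$. A \emph{history} is a sequence $h=(x_1,\dots,x_T)$ with $\out x_t=\inn x_{t+1}$ for all $t<T$. A probability law $\mathbb P$ on histories is \emph{admissible} for a state $\rho$ if $\mathbb P(x_t=x)=\Tr\rho E^t_x$ for all $t$ and $x$. Relays placed end to end form a relay.

Any sequence of projective measurements on $\mathcal H$ and an ancilla, in which neighbours share a variable, defines a relay. A variable kept for several stages is counted in every link it crosses. The converse also holds.

\begin{lemma}\label{dilate}
For every relay there are a space $\mathcal K=\mathcal H\otimes\mathcal H'$, an isometry $V\chi=\chi\otimes|0\rangle$ and projective measurements $\{P^t_x\}$ on $\mathcal K$ such that $V^\dagger P^t_xV=E^t_x$ and, for $t<T$,
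\[
\sum_{\out x=b}P^t_x=\sum_{\inn y=b}P^{t+1}_y=:\Lambda^t_b .
\]
\end{lemma}

\begin{proof}
Start with $\mathcal K=\mathcal H$ and $V=\Lambda^0=\one$, and suppose the first $t$ measurements have been built. Fix $b\in\Sigma_t$, and write $\Lambda=\Lambda^t_b$ and $F=F^t_b=V^\dagger\Lambda V$. With inverses taken on the support of $F$, the operator $W=\Lambda VF^{-1/2}$ is a partial isometry into the range of $\Lambda$, and $V^\dagger W=F^{1/2}$. For each $y$ with $\inn y=b$ put
\[
Q_y=WF^{-1/2}E^{t+1}_yF^{-1/2}W^\dagger ,
\]
and add $\Lambda-WW^\dagger$ to one of these operators. They are positive and, by (\ref{link}), sum to $\Lambda$. Since $E^{t+1}_y\le F$ and $V^\dagger(\Lambda-WW^\dagger)V=0$, we have $V^\dagger Q_yV=E^{t+1}_y$.

Adjoin one ancilla of dimension $|\Omega_{t+1}|$, used for all $b$. Naimark's theorem, applied on the range of $\Lambda$, gives orthogonal projectors $P^{t+1}_y$ that sum to $\Lambda\otimes\one$ and satisfy $\langle0|P^{t+1}_y|0\rangle=Q_y$. Tensor the earlier projectors with the identity, replace $V$ by $V\otimes|0\rangle$, and continue.
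\end{proof}

Here is the experiment. Bob stores a label $j$ in a cell that is afterwards only read. The label has probability $\pi_j>0$, and conditional on it $\mathcal H$ is in the state $\rho_j$. Alice's system is $\mathcal K$, and she has blank cells $M_1,\dots,M_T$ and $L_1,\dots,L_{T-1}$. Stage $t$ has three steps, in which references to $L_0$ and $L_T$ are omitted.

\medskip
\noindent(i) Alice measures $\{P^t_x\}$ into $M_t$ and $\{\Lambda^t_b\}$ into $L_t$.\smallskip

\noindent(ii) A new inspector reads $L_{t-1}$, $M_t$, $L_t$ and Bob's cell, each into a separate blank cell.\smallskip

\noindent(iii) Wigner blanks $L_{t-1}$, $M_t$ and the inspector's three copies of Alice's cells. He does so with the unitary which, on the range of $P^t_x$, subtracts $\inn x$, $x$ or $\out x$ from each of these cells, as appropriate. He does not touch $L_t$.
\medskip

For an input vector $\chi$, and with blank cells suppressed, the laboratory enters stage $t$ in the state
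\begin{equation}\label{before}
\sum_b\Lambda^{t-1}_bV\chi\otimes|b\rangle_{L_{t-1}} .
\end{equation}
This is clear for $t=1$. Since $P^t_x\le\Lambda^{t-1}_{\inn x}$ and $P^t_x\le\Lambda^t_{\out x}$, step (i) turns it into
\begin{equation}\label{after}
\sum_xP^t_xV\chi\otimes|\inn x\rangle_{L_{t-1}}|x\rangle_{M_t}|\out x\rangle_{L_t}.
\end{equation}
Steps (ii) and (iii) then leave (\ref{before}) with $t+1$ in place of $t$. Mixed and entangled inputs follow by linearity.

\begin{lemma}\label{adm}
Assume Facts, Links and Born. Conditional on Bob's label $j$, Alice's results $x_1,\dots,x_T$ form a history with probability one, and their law is admissible for $\rho_j$. Conversely, any laws $\mathbb P_j$ admissible for the $\rho_j$ extend to a distribution of all these results and readings that satisfies the three premises.
\end{lemma}

\begin{proof}
By (\ref{after}) and \emph{Born}, the $t$-th inspector reads the label $j$ and the triple $(\inn x,x,\out x)$ with probability $\pi_j\Tr\rho_jE^t_x$, and she reads nothing of any other form. Each cell she reads has only been read since it was written. By \emph{Links}, her readings equal the results of Bob and Alice. This gives the required marginals. The result stored in $L_t$ is read by inspectors $t$ and $t+1$, so it equals both $\out x_t$ and $\inn x_{t+1}$.

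For the converse, draw $j$ from $\pi$ and a history from $\mathbb P_j$. Let the result stored in $L_t$ be $\out x_t$, and let every reading return the stored result.
\end{proof}

{\it 2b. Point 2: The linked facts reveal the state in every run}\medskip

The counterexample uses a single shared bit, a flag that starts raised and must end lowered. The outcomes that lower it can be chosen with considerable freedom.

\begin{lemma}\label{flag}
Let $m\ge1$ be an integer, and let $A_1,\dots,A_k\ge0$ have a sum $G$ with $\one\le G\le m\one$. There is a relay of length $2m-1$ in which each odd stage has outcomes marked $1,\dots,k$, with effects $A_1/m,\dots,A_k/m$, and in which every history contains a marked outcome.
\end{lemma}

\begin{proof}
If $m=1$, take the single POVM $\{A_j\}$. Otherwise put $\Delta=(m\one-G)/(m(m-1))$ and define
\[
F_{2l}=\one-l\Delta,\qquad F_{2l+1}=(m-1-l)\Delta\qquad(0\le l\le m-1).
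\]
Because $0\le(m-1)\Delta=\one-G/m\le\one$, every $F_t$ lies between $0$ and $\one$. Also $F_0=\one$ and $F_{2m-1}=0$, while
\[
F_{t-1}-F_t=\frac Gm\quad(t\text{ odd}),\qquad F_t-F_{t-1}=\frac{G-\one}{m-1}\ge0\quad(t\text{ even}).
\]
Label each outcome by $\inn x\to\out x$, and give it the following effect:
\[
\begin{array}{c|cccc}
 &1\to1&0\to0&1\to0,\ \text{mark }j&0\to1\\ \hline
t\text{ odd}&F_t&\one-F_{t-1}&A_j/m&\text{absent}\\
t\text{ even}&F_{t-1}&\one-F_t&\text{absent}&(G-\one)/(m-1)
\end{array}
\]
In stage $t$ the effects are positive and sum to $\one$. Those with $\inn x=1$ sum to $F_{t-1}$, and those with $\out x=1$ sum to $F_t$. So (\ref{link}) holds.

Omit the outcome $0\to0$ of the first stage and the outcome $1\to1$ of the last, both of which have effect zero. Then $\Sigma_0=\{1\}$ and $\Sigma_{2m-1}=\{0\}$. Every history passes from $1$ to $0$, and only marked outcomes do that.
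\end{proof}

Say that a history \emph{refutes} $\rho$ if it contains an outcome to which $\rho$ gives probability zero. Under a law admissible for $\rho$, such histories have probability zero.

\begin{proposition}\label{pair}
Let $\psi,\phi$ be unit vectors with $c=|\langle\psi|\phi\rangle|<1$. There is a relay of length
\begin{equation}\label{length}
T(c)=2\left\lceil\frac{1+c}{1-c}\right\rceil-1
\end{equation}
every history of which refutes $\psi$ or $\phi$. For any finite set of distinct pure states, there is a relay every history of which refutes all but at most one of them.
\end{proposition}

\begin{proof}
Let $\Pi$ project onto the span of $\psi$ and $\phi$, and put
\[
A_1=\frac{\Pi-|\psi\rangle\langle\psi|}{1-c}+(\one-\Pi),\qquad A_2=\frac{\Pi-|\phi\rangle\langle\phi|}{1-c}.
\]
On the span, $|\psi\rangle\langle\psi|+|\phi\rangle\langle\phi|$ has eigenvalues $1\pm c$. Hence $A_1+A_2$ has eigenvalues $1$ and $(1+c)/(1-c)$, and Lemma \ref{flag} applies with $m=\lceil(1+c)/(1-c)\rceil$. Since $A_1\psi=0$ and $A_2\phi=0$, mark $1$ refutes $\psi$ and mark $2$ refutes $\phi$. For a finite set, place the relays for all pairs end to end.
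\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $\mathcal H$ be half of the Bell pair $(|00\rangle+|11\rangle)/\sqrt2$. Bob measures the other half, and his label records the basis and the outcome. The conditional states of $\mathcal H$ are the complex conjugates of his basis vectors. They are all distinct, since distinct bases of a qubit share no ray.

Run, end to end, the relays of Proposition \ref{pair} for all pairs of these states that belong to different bases. In every history, the unrefuted states then belong to a single basis. By Lemma \ref{adm}, the actual state is unrefuted with probability one. So Alice's results determine Bob's basis.

For $Z$ and $X$ there are four such pairs, each with $c=1/\sqrt2$. Then $(1+c)/(1-c)=3+2\sqrt2$ lies between $5$ and $6$, so each pair takes $11$ stages.

Finally, the laboratory operations do not depend on the basis. They act on $\mathcal K$, on Alice's cells and on the inspectors' copies of those cells. The remaining operations act on Bob's qubit, his cell and the copies of his cell. These two sets of systems are disjoint, so the reduced state of the first set never depends on the basis. The hypotheses of \emph{Intrinsic} are met, and its conclusion is false.
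\end{proof}

Only the zero probabilities in \emph{Born} were needed. The effect also tolerates error. Suppose that at each of the $44$ stages there is probability at most $\varepsilon$ of a mismatched link or a forbidden outcome. By the union bound, the laws of Alice's results for $Z$ and $X$ are still at total variation distance at least $1-88\varepsilon$.\medskip

{\it 2c. Point 3: The amount they must reveal can be computed exactly}\medskip

A defender of RQM22 will want the facts to depend on the state as little as possible. For laws $\mathbb P_1,\dots,\mathbb P_k$ on histories, measure what they have in common by their \emph{overlap} $\sum_h\min_j\mathbb P_j(h)$. Let the experimenter choose a relay of length $T$, and let the defender then choose admissible laws. By Lemma \ref{adm}, these are exactly the choices that the three premises allow him. The value of this contest is
\[
\omega_T(\rho_1,\dots,\rho_k)=\inf_{\text{relays}}\ \max_{\mathbb P_j\text{ admissible for }\rho_j}\ \sum_h\min_j\mathbb P_j(h).
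\]

\begin{theorem}\label{exact}
For all states $\rho_1,\dots,\rho_k$ and all $T\ge1$, the infimum is attained and
\begin{equation}\label{sdp}
\omega_T=\min\Big\{\sum_j\Tr\rho_jA_j\ :\ A_j\ge0,\ \ \one\le\sum_jA_j\le\lceil T/2\rceil\,\one\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Write $m=\lceil T/2\rceil$. The feasible set is nonempty and compact, so take optimal $A_j$. Use the relay of Lemma \ref{flag}, with a trivial stage appended if $T$ is even. Let $H_j$ be the set of histories whose first mark is $j$. These sets partition the histories. Mark $j$ can occur at $m$ stages, so $\mathbb P_j(H_j)\le m\Tr(\rho_jA_j/m)$. The overlap of any admissible laws is therefore at most
\[
\sum_j\mathbb P_j(H_j)\le\sum_j\Tr\rho_jA_j .
\]

For the reverse inequality, fix any relay of length $T$. Form a network with vertices $(t,b)$ for $b\in\Sigma_t$, in which each $x\in\Omega_t$ is an edge from $(t-1,\inn x)$ to $(t,\out x)$. The histories are the paths from the source at $t=0$ to the sink at $t=T$. By (\ref{link}), $p_j(x)=\Tr\rho_jE^t_x$ is a flow of value $1$. The network is acyclic, so a nonnegative flow of value $f$ decomposes into a measure of mass $f$ on paths.

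Give each edge the capacity $\kappa(x)=\min_jp_j(x)$. Let $g$ be a maximum flow, of value $f$, and decompose it into a measure $\mu$. Each $p_j-g$ is a nonnegative flow of value $1-f$, and decomposes into a measure $\nu_j$. The laws $\mathbb P_j=\mu+\nu_j$ are admissible, and their overlap is at least $f$.

By the max-flow min-cut theorem (Ford and Fulkerson 1956), there is a vertex set $U$, containing the source but not the sink, such that $f$ is the total capacity of the edges leaving $U$. Assign each such edge to an index $j$ for which $p_j(x)=\kappa(x)$. Let $A_j$ be the sum of the effects assigned to $j$. Then $f=\sum_j\Tr\rho_jA_j$, and it remains to show that these $A_j$ are feasible.

Put $F_t=\sum_{b:(t,b)\in U}F^t_b$, so that $F_0=\one$ and $F_T=0$. Let $D_t$ and $R_t$ be the sums of the effects of stage $t$ that leave and enter $U$, respectively. Then $F_{t-1}-F_t=D_t-R_t$. Summing over $t$ gives
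\[
\sum_jA_j=\sum_tD_t=\one+\sum_tR_t\ge\one .
\]
The edges counted in $D_t$ end outside $U$, so $D_t\le\one-F_t$. Those counted in $D_{t+1}$ start inside $U$, so $D_{t+1}\le F_t$. Thus $D_t+D_{t+1}\le\one$, and also $D_T\le\one$. Grouping the stages in consecutive pairs gives $\sum_tD_t\le m\one$.
\end{proof}

For $T=1$, (\ref{sdp}) is the ordinary problem of excluding a state by one measurement (Bandyopadhyay et al.\ 2014). Everything gained at larger $T$ is due to the links.

\begin{corollary}\label{pure}
For two pure states with overlap $c<1$, and $m=\lceil T/2\rceil$,
\[
\omega_T=\tfrac12\Big(\max\big\{0,\ \sqrt{1+c}-\sqrt{m(1-c)}\big\}\Big)^2 .
\]
In particular, in every dimension, (\ref{length}) is the least length that forces disjoint sets of histories.
\end{corollary}

\begin{proof}
Choose phases so that $\langle\psi|\phi\rangle=c$. The vectors $u=(\psi+\phi)/2$ and $w=(\psi-\phi)/2$ are orthogonal, with $\|u\|^2=(1+c)/2$ and $\|w\|^2=(1-c)/2$. For feasible $A_1,A_2$, define $J_\pm\xi=A_1^{1/2}\xi\oplus(\pm A_2^{1/2}\xi)$. The objective in (\ref{sdp}) equals $\|J_+u+J_-w\|^2$. Feasibility gives $\|J_+u\|\ge\|u\|$ and $\|J_-w\|\le\sqrt m\,\|w\|$. The triangle inequality now gives the lower bound.

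To attain it, put $\gamma=\min\{m,\|u\|^2/\|w\|^2\}\ge1$ and
\[
a_\pm=\frac1{\sqrt2}\Big(\frac u{\|u\|}\pm\sqrt\gamma\,\frac w{\|w\|}\Big).
\]
Take $A_1=|a_-\rangle\langle a_-|+\one-\Pi$ and $A_2=|a_+\rangle\langle a_+|$, with $\Pi$ as before. Their sum has eigenvalues $1$ and $\gamma$, and the objective is $(\|u\|-\sqrt\gamma\,\|w\|)^2$.
\end{proof}

The overlaps separable in $3,5,7,\dots$ stages thus extend to $1/3,\,1/2,\,3/5,\dots$. These are the values reached by the nested gadgets cited in Section 1. The corollary shows that no relay does better, whatever its ancillas and however many values its links carry.

\begin{corollary}\label{mixed}
As $T\to\infty$, $\omega_T$ decreases to
\[
\max\{\Tr\tau:\ 0\le\tau\le\rho_j\text{ for all }j\}.
\]
There is a relay every history of which refutes at least one $\rho_j$ if and only if the supports of the $\rho_j$ have no nonzero vector in common.
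\end{corollary}

\begin{proof}
The limit of (\ref{sdp}) is the infimum of $\sum_j\Tr\rho_jA_j$ subject to $A_j\ge0$ and $\sum_jA_j\ge\one$. This semidefinite program is strictly feasible and bounded below. By strong duality it equals its dual, which is the stated maximum.

Let $N_j$ project onto the kernel of $\rho_j$. If the supports have no common vector, then $\sum_jN_j$ is positive definite. Apply Lemma \ref{flag} to $A_j=\alpha N_j$, with $\alpha$ and then $m$ large enough. Mark $j$ refutes $\rho_j$.

Suppose instead that a unit vector $\xi$ lies in every support. Then $\Tr\rho_jE=0$ implies $E\xi=0$ for every effect $E$. A law admissible for $\xi$ exists by the path decomposition above, and its histories of positive probability refute no $\rho_j$.
\end{proof}

{\it 2d. Point 4: In a regress of observers, at most one pure state survives}\medskip

In Kastner's example the friend assigns $|{\uparrow\uparrow}\rangle$ or $|{\downarrow\downarrow}\rangle$, while Wigner assigns $(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$. No single outcome of Wigner's Bell measurement that can occur contradicts the friend. Now let Alice run two relays of $11$ stages on the same system, comparing Wigner's state with each of the friend's two candidates. Wigner's state is the unitarily evolved one, so by Lemma \ref{adm} it is not refuted. Both candidates therefore are. Whichever result the friend saw, every run contains an absolute fact that her state declares impossible.

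The same holds along the regress. Let finitely many nested observers assign distinct pure states to one system. By Proposition \ref{pair}, one experiment refutes all but at most one of them in every run. For mixed assignments, Corollary \ref{mixed} says that all can escape refutation, whatever the relay, exactly when their supports share a vector. This is the compatibility criterion of Brun, Finkelstein and Mermin (2002), obtained here without pooling the observers' information. RQM22 may answer that each state concerns only its holder's measurements. But the different states cannot then be regarded as partial descriptions of one stock of absolute facts, unless there is a pure state compatible with them all.

There is a further consequence. Suppose the preparation affects Alice's results only through some variable $\lambda$, such as a collection of earlier events. Write $\mu_\psi$ for its distribution and $r(\,\cdot\,|\lambda)$ for the resulting law of her history. In the relay of Proposition \ref{pair}, let $S$ be the set of histories that do not refute $\psi$. Then $S$ has probability $1$ for $\psi$ and $0$ for $\phi$. Hence $\{\lambda:r(S|\lambda)=1\}$ has measure $1$ under $\mu_\psi$ and $0$ under $\mu_\phi$. Distinct pure states correspond to non-overlapping distributions of $\lambda$.

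This is the conclusion of the theorem of Pusey, Barrett and Rudolph (2012), which the original RQM is argued to escape by making $\lambda$ relative to an observer (Oldofredi and Calosi 2021). With absolute, linked events it follows from a single copy of the system. The derivation does not use preparation independence, the ontic indifference of Hardy (2013), or the free-choice premise of Colbeck and Renner (2017).\medskip

{\it 2e. Replies}\medskip

The appeal to destroyed information does not help. Wigner does wipe most of Alice's cells, but each is wiped only after its last use in the argument. Between writing and last use, every operation either leaves the cell alone or commutes exactly with its pointer. Nor does retrocausality help. No choice is made in the laboratory, and Lemma \ref{adm} assumes nothing about the direction of influence. The completeness of quantum mechanics, which Adlam (2026) proposes to abandon, was not assumed either.

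One might say that Bob's basis lies within Alice's perspective, since the inspectors know it. But Alice meets only their blank cells and their copies of her own records. Nothing that she or her system interacts with carries any information about the basis. If even this counts as lying within her perspective, the postulate no longer says that her relation to the system is fixed by what the two of them encounter. One might instead confine the postulate to single results, whose distributions are indeed independent of the basis. That concedes that the relation between two systems over time is not intrinsic.

Two limits should be stated. First, the dependence cannot be used to signal, because the history does not survive in any record. Each inspector can keep a note that her own stage agreed with the predictions, since that note is the same in every component of the state. It is the absoluteness of events that joins the stages into one history. Second, \emph{Facts}, \emph{Links} and \emph{Born} are consistent in these experiments, as Lemma \ref{adm} and the proof of Theorem \ref{exact} show. The contradiction needs \emph{Intrinsic}. Theorem \ref{exact} does not, and so it also applies to formulations such as that of Adlam (2026), whose list of postulates omits it.

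\bigskip
3. Conclusion\medskip

Kastner's counterexample shows that a friend who uses a collapsed state is statistically wrong. The present one shows that RQM22 is in difficulty even if nobody does so. Undisturbed links and the Born rule force Alice's facts to determine, in every run, how Bob measured an outside qubit, and this contradicts the postulate that relations are intrinsic. Formula (\ref{sdp}) gives the exact dependence on the state that a chain of $T$ linked measurements can force.

One premise must therefore go. Dropping \emph{Facts} or \emph{Links} gives up the shared events that RQM22 was introduced to secure. Dropping \emph{Born} means departing from unitary predictions, as objective reduction theories do. Dropping \emph{Intrinsic} leaves a consistent account of these experiments, but one in which the facts inside a laboratory distinguish preparations with the same density matrix and separate any two pure states.

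\bigskip
References\medskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aaronson, S. (2005). ``Quantum computing and hidden variables,'' {\it Phys. Rev. A 71}, 032325.

Adlam, E. (2026). ``Why does the wavefunction `collapse' in relational approaches to quantum mechanics?'' arXiv:2604.12094.

Adlam, E. and Rovelli, C. (2022). ``Information is Physical: Cross-Perspective Links in Relational Quantum Mechanics,'' arXiv:2203.13342; {\it Philosophy of Physics 1}, 4 (2023).

Allard Gu\'erin, P., Baumann, V., Del Santo, F. and Brukner, \v C. (2021). ``A no-go theorem for the persistent reality of Wigner's friend's perception,'' {\it Commun. Phys. 4}, 93.

Bandyopadhyay, S., Jain, R., Oppenheim, J. and Perry, C. (2014). ``Conclusive exclusion of quantum states,'' {\it Phys. Rev. A 89}, 022336.

Baumann, V. and Brukner, \v C. (2019). ``Wigner's friend as a rational agent,'' arXiv:1901.11274.

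Baumann, V. and Brukner, \v C. (2024). ``Wigner's friend's memory and the no-signaling principle,'' {\it Quantum 8}, 1481; arXiv:2305.15497.

Bong, K.-W. et al.\ (2020). ``A strong no-go theorem on the Wigner's friend paradox,'' {\it Nature Physics 16}, 1199.

Brun, T. A., Finkelstein, J. and Mermin, N. D. (2002). ``How much state assignments can differ,'' {\it Phys. Rev. A 65}, 032315.

Cabello, A. and Garc\'ia-Alcaine, G. (1995). ``A hidden-variables versus quantum mechanics experiment,'' {\it J. Phys. A 28}, 3719.

Cavalcanti, E. G., Di Biagio, A. and Rovelli, C. (2023). ``On the consistency of relative facts,'' {\it Eur. J. Philos. Sci. 13}, 55.

Clifton, R. (1993). ``Getting contextual and nonlocal elements-of-reality the easy way,'' {\it Am. J. Phys. 61}, 443.

Colbeck, R. and Renner, R. (2017). ``A system's wave function is uniquely determined by its underlying physical state,'' {\it New J. Phys. 19}, 013016.

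Deutsch, D. (1985). ``Quantum theory as a universal physical theory,'' {\it Int. J. Theor. Phys. 24}, 1.

Ford, L. R. and Fulkerson, D. R. (1956). ``Maximal flow through a network,'' {\it Canad. J. Math. 8}, 399.

Haddara, M. and Cavalcanti, E. G. (2023). ``A possibilistic no-go theorem on the Wigner's friend paradox,'' {\it New J. Phys. 25}, 093028.

Hardy, L. (2013). ``Are quantum states real?'' {\it Int. J. Mod. Phys. B 27}, 1345012.

Kastner, R. E. (2024). ``Conventional Quantum Theory Does Not Support A Coherent Relational Account,'' arXiv preprint, version of September 23.

Kochen, S. and Specker, E. P. (1967). ``The problem of hidden variables in quantum mechanics,'' {\it J. Math. Mech. 17}, 59.

Lawrence, J., Markiewicz, M. and \.Zukowski, M. (2023). ``Relative Facts of Relational Quantum Mechanics are Incompatible with Quantum Mechanics,'' {\it Quantum 7}, 1015.

Markiewicz, M. and \.Zukowski, M. (2023). ``Relational Quantum Mechanics with Cross-Perspective Links Postulate: an Internally Inconsistent Scheme,'' arXiv:2312.07056.

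Mordarski, M. and Akhalwaya, I. (2026). ``What It Costs Quantum Observers to Disagree,'' arXiv:2612.39952.

Oldofredi, A. and Calosi, C. (2021). ``Relational Quantum Mechanics and the PBR Theorem: A Peaceful Coexistence,'' arXiv:2107.02566.

Pusey, M. F., Barrett, J. and Rudolph, T. (2012). ``On the reality of the quantum state,'' {\it Nature Physics 8}, 475.

Ramanathan, R. et al.\ (2020). ``Gadget structures in proofs of the Kochen-Specker theorem,'' {\it Quantum 4}, 308; arXiv:1807.00113.

Valentini, A. (2002). ``Subquantum information and computation,'' {\it Pramana 59}, 269.

Walleghem, L. and Catani, L. (2025). ``An extended Wigner's friend no-go theorem inspired by generalized contextuality,'' arXiv:2502.02461.

Walleghem, L., Wagner, R., Y\=\i ng, Y. and Schmid, D. (2023). ``Extended Wigner's friend paradoxes do not require nonlocal correlations,'' arXiv:2310.06976.
\par}

\end{document}
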